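# Unique Equilibrium in Human-vs-GenAI Competition: Is the Hessian Needed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Yao, Li, Nekipelov, Wang and Xu (2024) states that their content creation contest between humans and generative AI (GenAI) is strictly monotone and has a unique pure Nash equilibrium. We give a short proof that compares two strategy profiles directly and completes one square. It uses no second derivatives or matrices, and its only external tool is Brouwer's fixed point theorem, for existence. The proof also handles the singularity at zero production. At two corner values of the exponents, where the original statement can fail, we determine exactly when it holds.

## 1 Introduction

In December 2023, The New York Times sued OpenAI and Microsoft, alleging that models trained on its articles had become its competitors. The dispute illustrates an unusual kind of contest, in which one contestant grows stronger with everything the others produce.

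Yao et al. (2024) capture this feedback by adding a GenAI player to the Tullock contest. Their Theorem 1 asserts that the resulting game is strictly monotone and has a unique pure Nash equilibrium (PNE). Their comparative statics and simulations rest on this result. The proof computes the game Hessian, splits it into two matrices, shows that both are positive semidefinite, and signs their coefficients through two inequalities among power functions. It then invokes the theory of Rosen (1965). It is natural to ask how much of this is needed.

We show that two visible properties of the traffic per unit of content, $p(s)$, suffice: as total content $s$ grows, $|p'(s)|$ falls and $s^2|p'(s)|$ rises. Our contributions are the following.

1. **In technique**, we derive strict monotonicity from these properties by completing a square (Lemma 1). The same square gives both the inequality and its strictness.
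2. **In scope**, we keep arbitrary numbers of creators and topics, heterogeneous non-separable convex costs, and the whole range of exponents. Costs need only one continuous derivative.
3. **As a by-product**, we obtain a short proof of the macro-level bound that Yao et al. interpret as symbiosis between humans and GenAI.

## 2 Related Work

Monotonicity of contests is usually established through Rosen's (1965) second-order test. Examples include Yao et al. (2024), Ewerhart and Quartieri (2020) for contests with incomplete information, and Ben Mazziane et al. (2026) for proportional allocation. Goodman (1980) derives the test from concavity of total payoff, strict concavity in one's own strategy, and convexity in rivals' strategies. Similar conditions define the socially concave games of Even-Dar et al. (2009).

The closest work concerns Cournot and congestion games, where $p$ is a price or a negated cost. Abolhassani et al. (2014) show that $s|p''|\le 2|p'|$ makes the Jacobian of marginal revenues semidefinite. Harks (2026) and Hajiaghayi and Mahdavi (2026) obtain sharp curvature thresholds. Our two properties are the first-order form of $0\le sp''\le -2p'$, so the criterion itself is not new. A proof along those lines would verify the condition on $p''$, bound the Jacobian's quadratic form, integrate along a segment of profiles, and check strictness. Our contribution is the two-point estimate that replaces these steps, which to our knowledge is new.

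The passage from monotonicity to a unique equilibrium uses standard ideas. We apply Brouwer's theorem to a projection map, as in the theory of variational inequalities (Hartman and Stampacchia, 1966), and impose a vanishing minimum effort, a familiar device in contest theory. See Xu et al. (2022) for variational inequalities in multi-battle contests. We give this step in full because our utilities need not be differentiable, or even continuous, at zero production.

## 3 Modeling the Competition between Humans and GenAI

We recall the exclusive competition $\mathcal G_{EX}$ of Yao et al. (2024).

**Human creators.** There are $n\ge2$ creators and $K$ topics. Creator $i$ chooses $\mathbf x_i=(x_{ik})_k\in\mathbb R_{\ge0}^K$ at a convex, continuously differentiable cost $c_i(\mathbf x_i)$. Total human content on topic $k$ is $s_k=\sum_i x_{ik}$.

**GenAI and user traffic.** GenAI produces $\alpha_ks_k^{\tilde\beta_k}$ units on topic $k$, and traffic $\mu_ks_k^{\tilde\gamma_k}$ is divided in proportion to content. Here $\alpha_k,\mu_k>0$ and $\tilde\beta_k,\tilde\gamma_k\in[0,1]$. With $\gamma_k=1-\tilde\gamma_k$ and $\beta_k=\tilde\beta_k-\tilde\gamma_k\le\gamma_k$, utilities are

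$$
u_i(\mathbf x)=\sum_{k=1}^K x_{ik}\,p_k(s_k)-c_i(\mathbf x_i),\qquad p_k(s)=\frac{\mu_k}{g_k(s)},\qquad g_k(s)=s^{\gamma_k}+\alpha_ks^{\beta_k}.
$$

An empty topic pays nothing. We keep the growth assumption of Yao et al. in the form their proof uses: for some $M>0$, every strategy outside $[0,M]^K$ is worse than producing nothing.

**Marginal utilities.** Let $F_{ik}=\partial u_i/\partial x_{ik}$, taken one-sided on the boundary. The marginal gain on an empty topic is $p_k(0):=\lim_{s\downarrow0}p_k(s)$, which may be $+\infty$. Let $D$ be the set of profiles at which $F$ is finite, that is, those with $s_k>0$ whenever $p_k(0)=\infty$.

**Definition 1.** A profile is a *pure Nash equilibrium* if no creator gains by changing only her own strategy. The game is *monotone* if

$$
\Gamma(\mathbf x,\mathbf y):=\langle F(\mathbf x)-F(\mathbf y),\,\mathbf y-\mathbf x\rangle\ge0\qquad\text{for all }\mathbf x,\mathbf y\in D.
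$$

It is *strictly monotone* if, in addition, equality holds only for $\mathbf x=\mathbf y$.

**Two corner cases.** Call topic $k$ *flat* if $\beta_k=\gamma_k=0$, and a *lottery* if $\beta_k=\gamma_k=1$. All other topics are *nondegenerate*.

**Remark 1.** The case $\alpha_k=0$ is the case $\beta_k=\gamma_k$ with $\mu_k$ rescaled, so Theorem 1 and Proposition 1 cover it too. The proof of Theorem 1 also works for $n=1$ if no topic is a lottery. A lone creator wins a lottery with any positive effort, so she may have no optimal strategy.

## 4 Exclusive Human-vs-GenAI Competitions

Our main result is a new proof of the following theorem.

**Theorem 1** (Yao et al., 2024, Theorem 1). *Every game $\mathcal G_{EX}$ with $\boldsymbol\beta\in[0,1]^K$ is monotone and has a pure Nash equilibrium. If all topics are nondegenerate, or all costs are strictly convex, then the game is strictly monotone and the equilibrium is unique.*

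The idea is to compare two profiles on one topic, with totals $s\le t$. That topic's contribution to $\Gamma$ is a square, plus a term from the drop in $p$, minus a cross term. Monotonicity of $|p'|$ and $s^2|p'|$ shows that the second term is at least $|p'(s)|\,s(t-s)^2/t$ and that the cross term is at most this same number. The contribution is therefore at least the square. The full proof is in Appendix A.

The original statement makes no exception for the two corners, but one is needed. Take $K=1$, $n=2$, $\alpha=1$ and $\mu=2$.

- On a flat topic with $c_1(x)=c_2(x)=x+(x-1)_+^3$, utilities are $-(x_i-1)_+^3$. Every point of $[0,1]^2$ is a PNE.
- On a lottery topic with $c_1(x)=(x-2)_+^3$ and $c_2(x)=x$, every $(x_1,0)$ with $1\le x_1\le2$ is a PNE. Creator 1 earns the maximal gain $1$ at no cost, and creator 2 can earn only $x_2/(x_1+x_2)-x_2\le0$.

These costs are convex and twice differentiable, and the growth assumption holds. The next proposition, proved in Appendix B, settles the corners.

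**Proposition 1** (Corner cases). *Consider any $\mathcal G_{EX}$ with $\boldsymbol\beta\in[0,1]^K$.*

1. *The game is strictly monotone if and only if each $u_i$ is strictly concave in $\mathbf x_i$ on $D$. The pure Nash equilibrium is then unique.*
2. *The pure Nash equilibrium is also unique if no topic is flat and every cost is strictly increasing in each coordinate.*

Theorem 1 and the first part give the original conclusion in every instance in which it is true. The second part covers the classic Tullock contest with linear costs.

### 4.1 Total Content in the 1-D Competition

Now let $K=1$, with costs $c_ix^\rho$, where $\rho>1$ and $0<c_1\le\dots\le c_n$. Write

$$
E=\|\mathbf c^{-1}\|_{1/(\rho-1)}=\Big(\sum_i c_i^{-1/(\rho-1)}\Big)^{\rho-1}
$$

for the creators' total efficiency. The macro-level bound of Yao et al. holds with explicit thresholds in place of "sufficiently large".

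**Theorem 2** (Yao et al., 2024, Theorem 3). *Suppose $\beta\ge0$, $n>2(c_n/c_1)^{1/(\rho-1)}$ and $\mu E\ge2\rho(1+\alpha)$. Then total human content $s$ at the pure Nash equilibrium satisfies*

$$
\frac1{2\rho(1+\alpha)}<\frac{s^{\gamma+\rho-1}}{\mu E}<\frac1\rho .
$$

The main step of the original proof is a lemma, stated for $\rho\le2$, that nobody produces half of all content. In Appendix C we replace it with the observation that the largest producer's share is at most her share of $\sum_i c_i^{-1/(\rho-1)}$.

## 5 Conclusion

Strict monotonicity of the human-vs-GenAI contest follows from two properties of a single slope and one completed square. The estimate uses the power laws only through those properties, so it applies to any other GenAI scaling law that preserves them.

## Appendix A. Proof of Theorem 1

Fix a topic, drop its index, and put $a=-p'$. For $s>0$,

$$
a(s)=\frac{\mu g'(s)}{g(s)^2},\qquad
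s^2a(s)=\frac{\mu\, m(s)}{s^{\gamma-1}+\alpha s^{\beta-1}},\qquad
m(s):=\frac{sg'(s)}{g(s)}=\gamma-\frac{\alpha(\gamma-\beta)}{\alpha+s^{\gamma-\beta}} .
$$

Here $g$ is concave and nondecreasing, and $m$ is nondecreasing with values in $[\beta,\gamma]\subseteq[0,1]$. Hence

$$
a(s)\text{ is nonincreasing}\qquad\text{and}\qquad s^2a(s)\text{ is nondecreasing}. \tag{1}
$$

On a nondegenerate topic, $m>0$ and $s^{\gamma-1}+\alpha s^{\beta-1}$ strictly decreases, so $s^2a(s)$ strictly increases.

For efforts $x\in\mathbb R^n_{\ge0}$ with sum $s$, the marginal gains are $f_i(x)=p(s)-a(s)x_i$ if $s>0$, and $f_i(0)=p(0)$.

**Lemma 1.** *Whenever $f(x)$ and $f(y)$ are finite, $Q(x,y):=\langle f(x)-f(y),\,y-x\rangle\ge0$. On a nondegenerate topic, equality holds only for $x=y$.*

*Proof.* On a flat topic $Q=0$, so assume $a>0$. By symmetry, let the sums of $x$ and $y$ be $s\le t$. If $s=0<t$, then $Q=t(p(0)-p(t))+a(t)\|y\|^2>0$. The case $t=0$ is trivial.

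For $s>0$, put $r=\sqrt{a(t)/a(s)}$. By (1),

$$
\frac st\le r\le1
\qquad\text{and}\qquad
p(s)-p(t)\ge\int_s^t\frac{s^2a(s)}{z^2}\,dz=a(s)\,s\Big(1-\frac st\Big).
$$

Completing the square and using $0\le\langle x,y\rangle\le st$, we obtain

$$
\begin{aligned}
\frac{Q(x,y)}{a(s)}
&=(t-s)\,\frac{p(s)-p(t)}{a(s)}+\langle r^2y-x,\;y-x\rangle\\
&\ge\Big(1-\frac st\Big)^2st-(1-r)^2\langle x,y\rangle+\|x-ry\|^2\\
&\ge\|x-ry\|^2 .
\end{aligned}\tag{2}
$$

If $Q=0$, then $x=ry$. Summing coordinates gives $s=rt$, that is, $s^2a(s)=t^2a(t)$. On a nondegenerate topic this forces $s=t$, so $r=1$ and $x=y$. ∎

*Proof of Theorem 1.*

**Monotonicity.** Write $x^k=(x_{ik})_i$ for the efforts on topic $k$. For $\mathbf x,\mathbf y\in D$,

$$
\Gamma(\mathbf x,\mathbf y)=\sum_k Q_k(x^k,y^k)+\sum_i\langle\nabla c_i(\mathbf y_i)-\nabla c_i(\mathbf x_i),\;\mathbf y_i-\mathbf x_i\rangle. \tag{3}
$$

Every term is nonnegative, by Lemma 1 and convexity. For $\mathbf x\ne\mathbf y$, the first sum is positive if all topics are nondegenerate, and the second is positive if all costs are strictly convex.

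**Uniqueness.** At a PNE $\mathbf x$ we have $F_{ik}(\mathbf x)\le0$, with equality when $x_{ik}>0$. Thus $\mathbf x\in D$ and $\langle F(\mathbf x),\mathbf y-\mathbf x\rangle\le0$ for every profile $\mathbf y$. Adding these inequalities for two equilibria gives $\Gamma\le0$, so under strict monotonicity they coincide.

**Existence.** The map $F$ is continuous on $D$. Indeed, if $p_k(0)<\infty$, then $\beta_k=0$, and so $0\le a_k(s_k)x_{ik}\le m_k(s_k)p_k(s_k)\to0$ as $s_k\to0$.

For $0<\varepsilon<M$, let $\Pi$ be the Euclidean projection onto $C_\varepsilon=[\varepsilon,M]^{nK}\subset D$. By Brouwer's theorem, the continuous self-map $\mathbf x\mapsto\Pi(\mathbf x+F(\mathbf x))$ of this cube has a fixed point $\mathbf x^\varepsilon$. Equivalently,

$$
\langle F(\mathbf x^\varepsilon),\,\mathbf y-\mathbf x^\varepsilon\rangle\le0\qquad\text{for all }\mathbf y\in C_\varepsilon. \tag{4}
$$

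Let $\mathbf x^\varepsilon\to\mathbf x^*$ along a sequence $\varepsilon\to0$. Suppose $s_k^*=0$. Then eventually $x^\varepsilon_{ik}<M$ for all $i$, so (4) gives $F_{ik}(\mathbf x^\varepsilon)\le0$. Summing over $i$,

$$
\big(n-m_k(s_k^\varepsilon)\big)\,p_k(s_k^\varepsilon)\le\sum_i\partial_kc_i(\mathbf x_i^\varepsilon).
$$

The right side is bounded, and the first factor tends to $n-\beta_k>0$. Hence $p_k(0)<\infty$. This shows that $\mathbf x^*\in D$, and by continuity (4) holds at $\mathbf x^*$ for all $\mathbf y\in[0,M]^{nK}$.

Finally, consider a deviation $\mathbf y=(\mathbf y_i,\mathbf x^*_{-i})$ in this cube. For $0\le\tau<1$, the profile $\mathbf z_\tau=\mathbf x^*+\tau(\mathbf y-\mathbf x^*)$ lies in $D$, and monotonicity gives

$$
\frac{d}{d\tau}u_i(\mathbf z_\tau)=\langle F(\mathbf z_\tau),\mathbf y-\mathbf x^*\rangle\le\langle F(\mathbf x^*),\mathbf y-\mathbf x^*\rangle\le0 .
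$$

Utility cannot jump upward at $\tau=1$, since an emptied topic pays nothing. Thus $u_i(\mathbf y)\le u_i(\mathbf x^*)$. Deviations outside the cube are worse than $\mathbf y_i=\mathbf 0$, so $\mathbf x^*$ is a PNE. ∎

## Appendix B. Proof of Proposition 1

On a lottery topic $r=s/t$. If $Q(x,y)=0$ and $x\ne y$, then (2) forces $s<t$ and $\langle x,y\rangle=st$. The latter says that $x_iy_j=0$ for all $i\ne j$. Together with Lemma 1 and (3), this gives:

$(\ast)$ *If $\Gamma(\mathbf x,\mathbf y)=0$, then on each non-flat topic either $x^k=y^k$, or the topic is a lottery with the same sole producer in both profiles.*

**Claim 1.** Strict monotonicity, applied to profiles that differ in one creator's strategy, gives strict concavity.

Conversely, suppose $\Gamma(\mathbf x,\mathbf y)=0$ and $\mathbf x_i\ne\mathbf y_i$. Then every term of (3) vanishes. Put $\mathbf z=(\mathbf y_i,\mathbf x_{-i})$. By $(\ast)$, we have $z^k\in\{x^k,y^k\}$ on each non-flat topic. Hence $\mathbf z\in D$, and every term of (3) also vanishes for the pair $(\mathbf x,\mathbf z)$. So $u_i(\cdot,\mathbf x_{-i})$ has the same slope at both ends of the segment from $\mathbf x_i$ to $\mathbf y_i$, and it is not strictly concave. Uniqueness under strict monotonicity was proved in Appendix A.

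**Claim 2.** By Appendix A, any two equilibria satisfy $\Gamma=0$. No equilibrium has a sole producer on a lottery topic, because she could halve her effort there, keep her gain and lower her cost. By $(\ast)$, the two equilibria coincide. ∎

## Appendix C. Proof of Theorem 2

Costs are strictly convex and outgrow the gain, which is at most $\mu x_i^{1-\gamma}$. So Theorem 1 gives a unique PNE $x$. Every $x_i$ is positive, since marginal cost vanishes at zero.

Put $w_i=c_i^{-1/(\rho-1)}$ and $W=\sum_iw_i$, so that $E=W^{\rho-1}$. The first-order conditions read

$$
\rho\,(x_i/w_i)^{\rho-1}=p(s)\big(1-m(s)\,x_i/s\big). \tag{5}
$$

By (5), a largest producer $j$ has the smallest ratio $x_j/w_j$. Since $s/W$ is a weighted average of these ratios, $x_j/w_j\le s/W$. Therefore

$$
\frac{x_j}{s}\le\frac{w_j}{W}\le\frac{w_1}{nw_n}<\frac12 .
$$

Every right side in (5) thus lies in $(p(s)/2,\,p(s)]$. So does $\rho(s/W)^{\rho-1}$, because $s/W$ lies between the smallest and largest ratios. Equivalently,

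$$
\frac{\mu E}{2\rho}<s^{\rho-1}g(s)\le\frac{\mu E}{\rho}. \tag{6}
$$

The left side is at least $1+\alpha=g(1)$, so $s>1$. As $\beta\le\gamma$, we have $s^\gamma<g(s)\le(1+\alpha)s^\gamma$. Substituting these bounds into (6) proves the theorem. ∎
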